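\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\R{\mathbb R}
\newcommand\E{\mathsf E}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\dist{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{statement}{Statement}
\newtheorem*{example}{Example}
\newtheorem*{exttheorem}{Theorem A}

\title{Kolmogorov widths of balls in mixed norms: the non-rigid cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Malykhin and Ryutin determined for which exponents the ball $B_{p_1,p_2}^{s,b}$ is rigid in $\ell_{q_1,q_2}^{s,b}$. We find the order of the Kolmogorov widths in their exceptional case, for all $s,b$ and all $n\le(1-\eps)sb$. We also treat the non-rigid cases in which $q_1$ and $q_2$ lie on different sides of $2$. Combined with earlier results, this gives the order of the widths for all exponents with $q_1,q_2<\infty$, apart from a critical set of codimension one. On that set our bounds differ by a power of a logarithm, and we show that a logarithmic factor can really occur there.
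\end{abstract}

\paragraph{Introduction.}

Estimates for the widths of Besov and Nikolskii classes of mixed smoothness often reduce to estimates for finite-dimensional balls in mixed norms. For the usual balls $B_p^N$ in $\ell_q^N$, $q<\infty$, the orders of the widths have been known since the 1980s. For mixed norms they have been found only in part of the range of exponents.

We first fix the notation. The Kolmogorov width of a set $K$ in a normed space $X$ is
$$
d_n(K,X):=\inf_{\dim Q\le n}\ \sup_{x\in K}\ \dist_X(x,Q),
$$
where $Q$ runs over linear subspaces. Let $N=sb$ and $[s]=\{1,\dots,s\}$. We regard $x\in\R^N$ as an $s\times b$ matrix with columns $x[1],\dots,x[b]$ and entries $x_a$, $a\in[s]\times[b]$. The space $\ell_{q_1,q_2}^{s,b}$ has the norm
$$
\|x\|_{q_1,q_2}:=\bigl\|(\|x[j]\|_{q_1})_{j=1}^b\bigr\|_{q_2},
$$
and $B_{q_1,q_2}^{s,b}$ is its unit ball. We write $d_n:=d_n(B_{p_1,p_2}^{s,b},\ell_{q_1,q_2}^{s,b})$ and
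$$
\alpha:=\frac1{q_1}-\frac1{p_1},\qquad
\beta:=\frac1{p_2}-\frac1{q_2},\qquad
\theta:=\frac1{q_1}-\frac1{q_2}.
$$
Thus $d_0=s^{\alpha_+}b^{(-\beta)_+}$, where $t_+=\max\{t,0\}$. Throughout,
$$
1\le p_1,p_2\le\infty,\quad 1\le q_1,q_2<\infty,\quad
1\le n\le(1-\eps)N,\quad r:=N/n,
$$
with $0<\eps\le1/2$. The constants in $\lesssim$, $\gtrsim$, $\asymp$ depend only on the exponents and on $\eps$.

The problem goes back to E.M.~Galeev~\cite{Gal90} and A.D.~Izaak~\cite{Iza94}. Yu.V.~Malykhin and K.S.~Ryutin~\cite{MR17} settled the case $(p_1,p_2,q_1,q_2)=(1,\infty,2,1)$. A.A.~Vasil'eva~\cite{Vas13,Vas24} found the order of $d_n$, $n\le N/2$, whenever $2\le q_1,q_2<\infty$. Some cases with an infinite $q_i$ follow by duality from the work of S.~Dirksen and T.~Ullrich~\cite{DU18}. The closest result to ours is the following description of the \emph{rigid} tuples, that is, of those with $d_n\asymp d_0$.

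\begin{exttheorem}[Malykhin, Ryutin~\cite{MR}]
Suppose that $q_i\le\max\{p_i,2\}$ for $i=1,2$, and that the exponents are not in the exceptional case
\begin{equation}\label{exc}
q_1<\min\{p_1,q_2\},\qquad p_2<q_2\le2.
\end{equation}
Then $d_n\asymp d_0$. For every other tuple there is $\gamma>0$ such that $d_n\le t^{-\gamma}d_0$ if $t=\min\{s,b\}$ is large and $n\ge Nt^{-\gamma}$.
\end{exttheorem}

In the non-rigid cases Theorem A gives no lower bound, and its upper bound has an unspecified exponent. For finite $q_1,q_2$, the non-rigid tuples not covered by Vasil'eva's theorem form three families: the case~\eqref{exc}; the case $q_2<2<q_1$, $p_1<q_1$; and the case $q_1<2<q_2$, $p_2<q_2$. We deal with all three.

\begin{theorem}\label{th1}
In the exceptional case~\eqref{exc},
$$
d_n\asymp s^{\alpha}\min\Bigl\{1,\
\Bigl(\frac{r^{1/q_2}}{s^{\theta}}\Bigr)^{\min\{1,\alpha/\theta\}}+
\Bigl(\frac{r^{1/q_1}}{b^{\theta}}\Bigr)^{\min\{1,\beta/\theta\}}\Bigr\}.
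$$
\end{theorem}

In particular, in this case $d_n\asymp d_0$ exactly when $n\lesssim N/\min\{s^{q_2/q_1-1},b^{1-q_1/q_2}\}$.

\begin{theorem}\label{th2}
Let $q_2\le2<q_1$ and $p_1<q_1$. Put $\chi:=\min\bigl\{1,\frac{1/p_1-1/q_1}{1/2-1/q_1}\bigr\}$. Then
$$
d_n\asymp b^{(1/q_2-1/p_2)_+}\min\{1,\ r^{1/2}s^{1/q_1-1/2}\}^{\chi}.
$$
\end{theorem}

For the third family we need more notation. Suppose that $q_1<\bar q:=\min\{q_2,2\}$ and $p_2<q_2$. Put $\theta_1:=1/q_1-1/\bar q$, $\theta_2:=1/\bar q-1/q_2$ and $\tau:=\min\{1,\beta/\theta_2\}$, with $\tau:=1$ if $\theta_2=0$. Define
\begin{align*}
\Phi_1&:=\max_{1\le k\le s}k^{\alpha}\min\{1,\ r^{1/\bar q}b^{-\theta_2}k^{-\theta_1}\}^{\tau},\\
\Phi_2&:=s^{\alpha_+}\min\{1,\ r^{1/q_1}b^{-\theta}\}^{\min\{1,\beta/\theta\}},
\end{align*}
where $k$ is real. In the case~\eqref{exc} we have $\Phi_1=s^\alpha\min\{1,r^{1/q_2}s^{-\theta}\}^{\min\{1,\alpha/\theta\}}$, so Theorem~\ref{th1} says that $d_n\asymp\Phi_1+\Phi_2$.

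\begin{theorem}\label{th3}
Let $q_1<2<q_2$ and $p_2<q_2$. If $p_2\ne2$ and $\alpha\ne\tau\theta_1$, then
$$
d_n\asymp\Phi_1+\Phi_2.
$$
For the remaining, critical, exponents we have $\Phi_1+\Phi_2\lesssim d_n\lesssim\Phi_1\log^4(2N)+\Phi_2$.
\end{theorem}

The formula $d_n\asymp\Phi_1+\Phi_2$ does not extend to all critical exponents.

\begin{statement}
Let $(p_1,p_2,q_1,q_2)=(1,2,1,q)$ with $2<q<\infty$, and let $s=b=2^M$, $n=N/2$. Then $\Phi_1+\Phi_2\asymp b^{1/q-1/2}$, but $d_n\gtrsim b^{1/q-1/2}\sqrt{\log b}$.
\end{statement}

We do not determine the exact logarithmic factor for critical exponents, and we do not consider $q_i=\infty$.

\begin{example}
The model exceptional tuple in~\cite{MR} is $(\infty,1,1,2)$. For it Theorem~\ref{th1} gives
$$
d_n(B_{\infty,1}^{s,b},\ell_{1,2}^{s,b})\asymp\min\Bigl\{s,\ \sqrt{sr}+\frac{sr}{\sqrt b}\Bigr\}.
$$
So the approximation by skew-symmetric matrices found in~\cite{MR}, which has error $\sqrt s$ for $s=b$ and $r\asymp1$, is optimal in order.
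\end{example}

Let us indicate the origin of the methods. The lower bounds use random sparse sign matrices, as do E.D.~Gluskin~\cite{Glus83} and Vasil'eva. Lemma~\ref{l1} is a variant of the average-case rigidity of unconditional vectors from~\cite{MR25}; we apply it after restriction to a random set of columns. The step-by-step construction in Lemma~\ref{l3} follows~\cite{MR17}, with a greedy choice of signs in place of vector balancing. For the upper bounds we develop the idea of~\cite{MR} to approximate by matrices that are constant on the cells of a partition. We use several random partitions instead of one design, and the approximation is nonlinear. Systems of this kind are familiar from hashing and from sparse recovery with expanders~\cite{CM05,BGIKS}.

\paragraph{A) Lower bounds.}

Let $V_{k,l}$ be the set of matrices that have $l$ nonzero columns, each with $k$ entries $\pm1$ and zeros elsewhere. Then
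\begin{equation}\label{incl}
d_n\ge k^{-1/p_1}l^{-1/p_2}d_n(V_{k,l},\ell_{q_1,q_2}^{s,b}).
\end{equation}
We write $|x|$ for the Euclidean norm in this part. Put $\psi(t):=\min\{|t|,t^2\}$ and note that $\psi(t)\le|t|^q$ for $1\le q\le2$.

\begin{lemma}\label{l1}
Let $T$ be a finite set, $Q\subset\R^T$ a subspace, and $\Pi$ the orthogonal projection onto $Q^\perp$. Let $S\subset T$, $|S|=m$, and $\sum_{a\in S}\Pi_{aa}\ge\delta m$. If $x$ has independent random signs on $S$ and vanishes elsewhere, then
$$
\E\inf_{v\in Q}\sum_{a\in T}\psi(x_a-v_a)\ge c(\delta)m.
$$
\end{lemma}

\begin{proof}
The eigenvalues of the $S\times S$ submatrix of $\Pi$ lie in $[0,1]$, so at least $\delta m/2$ of them are at least $\delta/2$. Let $F\subset Q^\perp$ be the image under $\Pi$ of the span of the corresponding eigenvectors. Then $f:=\dim F\ge\delta m/2$, and $|z|^2\le(2/\delta)|z_S|^2$ for $z\in F$, where $z_S$ is the restriction of $z$ to $S$.

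Let $K=F\cap[-1,1]^T$. By Vaaler's theorem~\cite{Vaa79}, any $f$-dimensional central section of this cube has volume at least $2^f$. So the restriction $K_S$ has volume at least $(2\delta)^{f/2}$. Urysohn's inequality~\cite{Pis89} gives, for a standard Gaussian vector $g\in\R^S$,
$$
\E\sup_{z\in K}\langle z_S,g\rangle\ge cf\,(\operatorname{vol}_fK_S)^{1/f}\ge c_1(\delta)m.
$$
If $L=L(\delta)$ is large, the coordinates with $|g_a|>L$ contribute at most $c_1m/2$ to the left side. By the contraction principle, the others contribute at most $L\,\E\sup_{z\in K}\langle z,x\rangle$. Hence $\E\sup_{z\in K}\langle z,x\rangle\ge c_2(\delta)m$.

For $|y|\le1$ we have $yt\le\psi(t)+y^2$. So for $z\in K$, $v\in Q$ and $0<h\le1$,
$$
h\langle z,x\rangle=h\langle z,x-v\rangle\le\sum_a\psi(x_a-v_a)+2h^2m/\delta.
$$
It remains to take $h=h(\delta)$ small.
\end{proof}

\begin{lemma}\label{l2}
If $q_1\le q\le\min\{q_2,2\}$, then for all $k\in[s]$, $l\in[b]$,
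$$
d_n(V_{k,l},\ell_{q_1,q_2}^{s,b})\gtrsim\min\{k^{1/q_1}l^{1/q_2},\ (klr)^{1/q}b^{1/q_2-1/q}\}.
$$
\end{lemma}

\begin{proof}
Let $\dim Q\le n$. Suppose that for each $x\in V_{k,l}$ we have fixed $w=w(x)\in x+Q$ with $\|w\|_{q_1,q_2}\le D$. Put $m=kl$ and $b'=\min\{b,\max\{l,\lceil2n/s\rceil\}\}$. Then $n\le(1-\eps)sb'$.

Choose a uniformly random set $I$ of $b'$ columns, and then a uniformly random $x\in V_{k,l}$ supported in $I$. Let $S$ be the support of $x$ and $J$ the set of its nonzero columns. Consider the restriction of $Q$ to $T=[s]\times I$ and the corresponding projection $\Pi$. Given $I$, the mean of $\sum_{a\in S}\Pi_{aa}$ is at least $\eps m$. So this sum is at least $\eps m/2$ with probability at least $\eps/2$. By Lemma~\ref{l1},
$$
m\lesssim\E\sum_{a\in T}\psi(w_a).
$$

Now condition on $x$, which fixes $w$. If $b'=l$, then $I=J$. Otherwise $2\le b'\le4n/s$, and a column outside $J$ belongs to $I$ with probability at most $b'/b\le4/r$. In both cases
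$$
m\lesssim\E\Bigl(\sum_{j\in J}\|w[j]\|_{q_1}^{q_1}+\frac4r\|w\|_q^q\Bigr)
\le(l^\theta D)^{q_1}+\frac4r(b^{1/q-1/q_2}D)^q.
$$
One of the two terms on the right is $\gtrsim m$, which proves the lemma.
\end{proof}

We deduce that $d_n\gtrsim\Phi_1+\Phi_2$ in Theorems~\ref{th1} and~\ref{th3}. By~\eqref{incl}, Lemma~\ref{l2} and rounding, for real $k\in[1,s]$ and $l\in[1,b]$,
$$
d_n\gtrsim k^\alpha l^{-\beta}\min\{1,\ r^{1/q}k^{1/q-1/q_1}(l/b)^{1/q-1/q_2}\}.
$$
First take $q=q_1$, with $k=s$ if $\alpha>0$ and $k=1$ otherwise. Put $y=r^{1/q_1}b^{-\theta}$. We take $l=1$ if $y\ge1$ or $\beta\ge\theta$, and $l=y^{-1/\theta}\le b$ otherwise. This gives $d_n\gtrsim\Phi_2$.

Next take $q=\bar q$, fix $k$, and put $y=r^{1/\bar q}b^{-\theta_2}k^{-\theta_1}$. We need $d_n\gtrsim k^\alpha\min\{1,y\}^\tau$. If $y\ge1$ or $\tau=1$, take $l=1$. Otherwise take $l=y^{-1/\theta_2}$, provided that this number is at most $b$. If it exceeds $b$, then $k^\alpha y^\tau\le s^{\alpha_+}b^{-\beta}\le\Phi_2$, and the bound is already proved.

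The next lemma is needed for Theorem~\ref{th2}.

\begin{lemma}\label{l3}
Let $q_2\le2\le q_1$. There is $c=c(\eps)\in(0,1)$ such that for $k\in[s]$ and $l\le\lceil cb\rceil$,
$$
d_n(V_{k,l},\ell_{q_1,q_2}^{s,b})\gtrsim l^{1/q_2}\min\{k^{1/q_1},\ (kr)^{1/2}s^{1/q_1-1/2}\}.
$$
\end{lemma}

\begin{proof}
Let $\dim Q\le n$, $\delta=\eps^2/16$ and $c=\eps/(2+4/\delta)$. We construct $x^t\in V_{k,1}$ and $y^t\in\R^N$, $t=1,\dots,l$, such that $x^t-y^t\perp Q$ and $|y^1+\dots+y^t|^2\le2tk/r$.

At step $t$ put $Y=y^1+\dots+y^{t-1}$. Call the column $j$ free if $x^1,\dots,x^{t-1}$ vanish in it and $|Y[j]|^2\le\delta k/r$. At most $(t-1)(1+2/\delta)\le\eps b/2$ columns are not free. Replace all non-free columns of the elements of $Q$ by zeros, and let $P$ be the orthogonal projection onto the resulting subspace. By averaging, there is $x^t\in V_{k,1}$, supported in a free column, with
$$
|Px^t|^2\le\frac{kn}{(1-\eps/2)N}\le k\min\{2/r,\ 1-\eps/2\}.
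$$
Put $y^t=Px^t$, and choose the sign of $x^t$ so that $\langle y^t,Y\rangle\le0$. This completes the step.

Let $x=\sum x^t\in V_{k,l}$ and $y=\sum y^t$. A column that ceases to be free is never changed again. Hence $|y[j]|\le2\sqrt{k/r}$ for all $j$, and for each $t$, with $Y$ as at step $t$,
$$
\langle y,x^t\rangle=\langle Y,x^t\rangle+|y^t|^2\le(\sqrt\delta+1-\eps/2)k=(1-\eps/4)k.
$$
So $\langle x-y,x\rangle\ge\eps kl/4$. The conjugate exponents satisfy $q_1'\le2\le q_2'$, and $|y|^2\le2lk/r$. Therefore
$$
\|x-y\|_{q_1',q_2'}\lesssim l^{1/q_2'}\bigl(k^{1/q_1'}+s^{1/2-1/q_1}\sqrt{k/r}\bigr).
$$
Since $x-y\perp Q$, we have $\dist(x,Q)\ge\langle x-y,x\rangle/\|x-y\|_{q_1',q_2'}$, and the lemma follows.
\end{proof}

To get the lower bound in Theorem~\ref{th2}, use~\eqref{incl} with $l=1$ if $p_2\le q_2$ and $l=\lceil cb\rceil$ otherwise. Put $y=r^{1/2}s^{1/q_1-1/2}$. Take $k=1$ if $y\ge1$ or $\chi=1$, and $k=\lfloor y^{-1/(1/2-1/q_1)}\rfloor\le s$ otherwise.

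\begin{proof}[Proof of the Statement]
The order of $\Phi_1+\Phi_2$ follows from the definitions, since $\alpha=0$ and $\beta=\theta_2$. Let $u=q'\in(1,2)$. Suppose that a subspace $Q$ with $\dim Q\le N/2$ approximates the ball with error $D$, and let $\Pi$ be the orthogonal projection onto $Q^\perp$. For $l=2,4,\dots,2^M$ put $\delta_l=\sqrt{l/(bM)}$ and
$$
\Delta_l=\frac1N\sum_{a,a'}\Pi_{aa'}^2\min\{(\delta_l/|\Pi_{aa'}|)^{2-u},\ (|\Pi_{aa'}|/\delta_l)^2\},
$$
omitting the zero entries. Summing geometric series, we get $\sum_l\Delta_l\lesssim N^{-1}\sum\Pi_{aa'}^2\le1$. Fix $l$ with $\Delta_l\lesssim1/M$, and write $\delta=\delta_l$.

Divide the columns into $l$ equal groups. In each group, independently, put a random sign at a uniformly random position. The resulting matrix $x$ has $\|x\|_{1,2}=\sqrt l$, and $\E\langle\Pi x,x\rangle\ge l/2$. Write $\Pi=\Pi'+\Pi''$, where $\Pi'$ keeps the entries of modulus greater than $\delta$. Each position is chosen with probability $l/N$, so
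\begin{align*}
\E\|\Pi'x\|_u^u&\le\frac lN\sum|\Pi'_{aa'}|^u\le l\delta^{u-2}\Delta_l\lesssim b\delta^u,\\
\E\|\Pi''x\|_4^4&\le\frac lN\sum|\Pi''_{aa'}|^4+3N(l/N)^2\le l\delta^2\Delta_l+3M^2\delta^4\lesssim b\delta^4.
\end{align*}
Hence $\E\|\Pi x\|_{\infty,u}\le\E\|\Pi'x\|_u+b^{1/u-1/4}\E\|\Pi''x\|_4\lesssim b^{1/u}\delta$. By duality, $\langle\Pi x,x\rangle\le D\sqrt l\,\|\Pi x\|_{\infty,u}$. So $D\gtrsim\sqrt l\,b^{-1/u}/\delta=b^{1/q-1/2}\sqrt M$.
\end{proof}

\paragraph{B) Upper bounds.}

In Theorem~\ref{th2} it suffices to approximate each column separately. Gluskin's theorem~\cite{Glus83} states that
$$
d_\nu(B_{p_1}^s,\ell_{q_1}^s)\asymp\min\{1,s^{1/q_1}\nu^{-1/2}\}^\chi,\qquad 1\le\nu\le s/2.
$$
We apply it with $\nu=\lfloor s/(2r)\rfloor$. If $\nu=0$, then $r>s/2$ and the bound $d_n\le d_0$ is enough.

We turn to Theorems~\ref{th1} and~\ref{th3}. Let $\Gamma^1,\dots,\Gamma^d$ be a system of partitions of $[s]\times[b]$. Denote by $\Gamma^i(a)$ the cell of $\Gamma^i$ that contains $a$, and by $Q$ the span of the indicators of all cells. A \emph{splitting} of a function $f\ge0$ on $[s]\times[b]$ is a representation $f=f_0+f_1+\dots+f_d$ with $f_i\ge0$. Its \emph{load} is the vector $\omega\in\R^b$,
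$$
\omega_j:=\sum_{a\in[s]\times\{j\}}\Bigl(f_0(a)+\sum_{i=1}^d\ \sum_{a'\in\Gamma^i(a)\setminus\{a\}}f_i(a')\Bigr).
$$
We also allow the empty system, for which $Q=\{0\}$ and $f=f_0$.

\begin{lemma}\label{l4}
Let $\omega$ be the load of a splitting of $f$.

(a) Let $x$ be a matrix with entries in a normed space $X$, and $\|x_a\|\le f(a)$. Then there is $v\in Q\otimes X$ with $\sum_{a\in[s]\times\{j\}}\|x_a-v_a\|\le\omega_j$ for all $j$.

(b) Let $x$ be a real matrix, $q\ge1$ and $|x_a|^q\le f(a)$. Then there is $v\in Q$ with $\|(x-v)[j]\|_q\le2(d+1)\omega_j^{1/q}$ for all $j$.
\end{lemma}

\begin{proof}
(a) Take $v=\sum_{i\ge1}\sum_a\frac{f_i(a)}{f(a)}x_a\mathbf 1_{\Gamma^i(a)}$, summing over the $a$ with $f(a)>0$.

(b) Assign each $a$ to an index $i$ with $f_i(a)\ge f(a)/(d+1)$. This gives $x=x^0+\dots+x^d$ with $|x^i_a|^q\le(d+1)f_i(a)$. For $i\ge1$, let $v^i$ be equal on each cell of $\Gamma^i$ to an entry of $x^i$ of largest modulus in that cell. Then
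$$
|x^i_a-v^i_a|^q\le2^q\sum_{a'\in\Gamma^i(a)\setminus\{a\}}|x^i_{a'}|^q,
$$
and we take $v=v^1+\dots+v^d$.
\end{proof}

The main step is to find a system in which every sparse set has a splitting with an evenly spread load.

\begin{lemma}\label{l5}
For $0<\gamma\le1/4$ there is $C_0=C_0(\gamma)\in\mathbb N$ with the following property. For any integers $R,d\ge C_0$ there is a system, either empty or consisting of $d$ partitions, such that $\dim Q\le3N/R$ and the following holds. Let $l\in[b]$, $m\in[sl]$, and
$$
\lambda:=mRd^2/b,\qquad \xi:=\max\bigl\{1,\ (sl/m)^\gamma\min\{1,m/b\}\bigr\}.
$$
If a set $S$ has at most $m$ points and meets at most $l$ columns, then $\mathbf 1_S$ has a splitting with $\|\omega\|_1\le mRd$ and
\begin{equation}\label{load}
\|\omega\|_\varrho\le C(\varrho,\gamma)\,d^{-1}b^{1/\varrho}(\lambda^{1/\varrho}+\lambda\xi)
\quad\text{for all }1<\varrho\le\frac1{2\gamma}.
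\end{equation}
\end{lemma}

\begin{proof}
If $Rd>b$, the empty system will do, since then $\|\omega\|_\varrho\le m\le\lambda/d$. So let $Rd\le b$.

Take maps $h_1,\dots,h_d\colon[s]\times[b]\to[\lceil N/(Rd)\rceil]$ all of whose values are independent and uniformly distributed. Cut the fibres of $h_i$ into as few pieces of size at most $Rd$ as possible, and let $\Gamma^i$ be the resulting partition. It has at most $3N/(Rd)$ cells, so $\dim Q\le3N/R$. The bound on $\|\omega\|_1$ holds for every splitting.

We may assume $l\le m$, because replacing $l$ by $\min\{l,m\}$ does not increase $\xi$. For each such pair $(m,l)$ put
$$
\sigma=\frac{sl}m,\quad
\kappa=\max\Bigl\{1,\frac{R^\gamma\max\{1,\lambda\xi\}}d\Bigr\},\quad
\eta=\Bigl\lfloor\frac m\kappa\Bigr\rfloor,\quad
\delta=\frac\lambda{\kappa d}=\frac{mRd}{\kappa b}.
$$
The definitions give
\begin{equation}\label{par}
1/\delta\ge R^\gamma\max\{1/\lambda,\xi\},\qquad
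\eta Rd/b\le\delta,\qquad
\sigma^\gamma\le\xi\max\{1,b/m\}.
\end{equation}
In particular, $\delta\le2^{-18}$ if $C_0$ is large, and $2\eta\le b$. When $\eta\ge1$, let $\mathcal S$ be the family of sets that have at most $m$ points and meet at most $\min\{l,\eta\}$ columns. Then $|\mathcal S|\le(eb/\eta)^\eta(e\sigma)^m$. We show that, with positive probability, the next two properties hold for all pairs $(m,l)$ with $\eta\ge1$.

\smallskip
(P1) \emph{For $S\in\mathcal S$ and a column $j$ that does not meet $S$, let $\nu_S(j)$ be the number of pairs $(i,a)$ with $a$ in column $j$ and $h_i(a)\in h_i(S)$. For each integer $t\in[\eta,b]$, fewer than $t$ such columns satisfy}
$$
\nu_S(j)\ge M_t:=C_1\max\{1,\ m/t,\ \lambda\xi(b/t)^\gamma\}.
$$

Here $C_1=C_1(\gamma)\ge e^2$. Fix $S$ and $t$ such columns, and condition on the values of the maps on $S$. The sum of $\nu_S$ over these columns is a sum of independent indicators, with mean at most $dst\cdot mRd/N=\lambda t$. Put $L=\log(e\xi b/t)\ge1$. By the Chernoff bound, the sum reaches $tM_t$ with probability at most
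$$
(e\lambda/M_t)^{tM_t}\le\exp(-\gamma C_1\max\{t,m\}L).
$$
The function $y\log(c/y)$ increases on $(0,c/e]$. Together with~\eqref{par}, this gives $\eta\log(eb/\eta)\le tL$ and $m\log(e\sigma)\le\gamma^{-1}\max\{t,m\}L$. So there are at most $\exp((2+1/\gamma)\max\{t,m\}L)$ choices of $S$ and of the $t$ columns. If $C_1$ is large, the failure probabilities, summed over $t$, $l\le m$ and $m$, total less than $1/2$.

\smallskip
Let $H$ be a set of columns and $a$ a point in one of them. Say that $a$ is \emph{$i$-isolated} if no other point in the columns of $H$ has the same value of $h_i$. Call $a$ \emph{bad} if it is $i$-isolated for at most $d/2$ indices $i$.

\smallskip
(P2) \emph{If $S\in\mathcal S$, $|H|\le2\eta$, and $H$ contains all columns that meet $S$, then at most $m/2$ points of $S$ are bad.}

\smallskip
If this fails, then for some $H$ there is $S'\in\mathcal S$ that consists of more than $m/2$ bad points. Fix $S'$ and $H$. Reveal the values of the maps on the columns of $H$ one at a time, leaving the points of $S'$ to the end. There are at least $md/4$ pairs $(i,a)$, $a\in S'$, with $a$ not $i$-isolated. For at least half of them, $h_i(a)$ repeats an earlier value of $h_i$. Each repetition has conditional probability at most $2\eta s\cdot Rd/N\le2\delta$. So the probability of the event is at most
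$$
2^{md}(2\delta)^{md/8}\le\delta^{md/16}.
$$
The logarithm of the number of pairs $(S',H)$ is at most
$$
m\log(e\sigma)+3\eta\log(eb/\eta)\le m\log(e\sigma)+3m\log(eRd/\delta)\le C(\gamma)m\log(d/\delta).
$$
The last inequality uses~\eqref{par} and $b/m=Rd^2/\lambda$. For $d\ge C_0$ the right side is at most $(md/32)\log(1/\delta)$. Thus (P2) fails for a given pair $(m,l)$ with probability at most $e^{-md/32}$, and these probabilities also total less than $1/2$.

\smallskip
Fix maps that satisfy (P1) and (P2), and let $S$ be as in the lemma. We first split all but at most $m/2$ of its points.

Let $S_0$ be the part of $S$ in the columns that contain fewer than $\kappa$ points of $S$. We assign $S_0$ to $f_0$. If $\kappa=1$, then $S_0$ is empty. If $\kappa>1$, its load $\omega^0$ satisfies
\begin{equation}\label{light}
\|d\omega^0\|_\varrho^\varrho\le d^\varrho m\kappa^{\varrho-1}
=md\,(R^\gamma\max\{1,\lambda\xi\})^{\varrho-1}\le b\,(\lambda+(\lambda\xi)^\varrho).
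\end{equation}

If $S_1=S\setminus S_0$ is not empty, then $\eta\ge1$ and $S_1\in\mathcal S$. Let $H$ consist of the columns that meet $S_1$ and of $\eta$ further columns with the largest values of $\nu_{S_1}$. For each point $a\in S_1$ that is not bad, divide its unit mass equally among the $f_i$ for which $a$ is $i$-isolated. Each share is at most $2/d$. By isolation, the resulting load $\omega^1$ vanishes on $H$, and each fibre of $h_i$ contains at most one point with $f_i>0$. Hence $d\omega^1_j\le2\nu_{S_1}(j)$ for $j\notin H$.

We also have $\|d\omega^1\|_1\le b\lambda$. We use this for the columns with $d\omega^1_j\le2C_1$, and (P1) for the others:
$$
\|d\omega^1\|_\varrho^\varrho\lesssim b\lambda+\sum_{t>\eta}(m/t)^\varrho+(\lambda\xi)^\varrho\sum_{t\le b}(b/t)^{\gamma\varrho}
\lesssim b\lambda+m\kappa^{\varrho-1}+b(\lambda\xi)^\varrho,
$$
with constants depending on $\varrho,\gamma$. The middle term is at most $b\lambda$ if $\kappa=1$, and is bounded by~\eqref{light} otherwise. So $\omega^0+\omega^1$ satisfies~\eqref{load}.

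By (P2), at most $m/2$ points remain. We repeat the procedure for them, with $\lfloor m/2\rfloor$ in place of $m$ and $\min\{l,\lfloor m/2\rfloor\}$ in place of $l$, until nothing is left. At each repetition $\lambda$ and $\lambda\xi$ decrease at least by the factor $2^{1-\gamma}$. The sum of all the loads therefore satisfies~\eqref{load}.
\end{proof}

We now prove the upper bounds in Theorems~\ref{th1} and~\ref{th3}. Put $\rho=q_2/q_1>1$. Fix $\gamma>0$ such that $\gamma\le1/(4q_2)$, $\gamma<1-1/\rho$, and also $\gamma<\alpha$ if $\alpha>0$. Below, $k$ and $l$ run over the powers of two with $k\le s$, $l\le b$. We use the elementary inequality
\begin{equation}\label{elem}
l^{-\beta}\min\{1,yl^\vartheta\}\le\min\{1,y\}^{\min\{1,\beta/\vartheta\}},\qquad y,\vartheta>0.
\end{equation}
If $\beta\ne\vartheta$, it holds, up to a constant, for the sum over $l$ as well. The same is true after taking square roots of the terms and of the right side.

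Let $x\in B_{p_1,p_2}^{s,b}$. Rank its columns by decreasing $\ell_{p_1}$ norm and denote these norms by $c_1\ge c_2\ge\dots$, so that $c_j\le j^{-1/p_2}$. In each column rank the entries by decreasing modulus. Let $x^{k,l}$ keep the entries with ranks in $[k,2k)$ from the columns with ranks in $[l,2l)$. Then $x=\sum x^{k,l}$. The piece $x^{k,l}$ has at most $k$ nonzero entries in each of at most $l$ columns, and
\begin{equation}\label{triv}
\|x^{k,l}\|_\infty\le k^{-1/p_1}l^{-1/p_2},\qquad\|x^{k,l}\|_{q_1,q_2}\le k^\alpha l^{-\beta}.
\end{equation}

Until Step 4 we assume that $\alpha>0$. Apply Lemma~\ref{l5} with $d=C_0$ and $R=\lceil\max\{C_0,6r\}\rceil\asymp r$. We get a system with $\dim Q\le n/2$. Let $\mathcal N(f)$ be the infimum of $\|\omega\|_\rho$ over all splittings of $f$. This functional is monotone, positively homogeneous and subadditive. By Lemma~\ref{l4}(b),
\begin{equation}\label{dist}
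\dist(y,Q)\lesssim\mathcal N(|y|^{q_1})^{1/q_1},
\end{equation}
where $|y|^{q_1}$ is taken entrywise and distances are measured in $\ell_{q_1,q_2}^{s,b}$. Put
$$
\mu=mr/b,\qquad\tilde\mu=\mu\,(sl/m)^\gamma\ge\mu.
$$
A set with at most $m\le sl$ points in at most $l$ columns has a splitting with
\begin{equation}\label{const}
\|\omega\|_1\lesssim b\mu,\qquad
\|\omega\|_\varrho^\varrho\lesssim b\,(\mu+\tilde\mu^\varrho)\quad\text{for }\varrho=\rho,\,2\rho.
\end{equation}
Call the pair $(k,l)$ \emph{dense} if $\tilde\mu^\rho\ge\mu$ for $m=kl$, and \emph{sparse} otherwise. The ratio $\tilde\mu^\rho/\mu=(klr/b)^{\rho-1}(s/k)^{\gamma\rho}$ increases in both $k$ and $l$.

\smallskip
\emph{Step 1. The sum of the dense pieces is within $O(\Phi_2)$ of $Q$.}
For a dense pair, \eqref{const} gives $\mathcal N(\mathbf 1_S)\lesssim b^{1/\rho}\tilde\mu$ for every set $S$ with at most $kl$ points in $l$ columns. Hence, by~\eqref{triv} and~\eqref{dist},
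$$
\dist(x^{k,l},Q)\lesssim k^\alpha(s/k)^\gamma\,l^{-\beta}\min\{1,\ r^{1/q_1}b^{-\theta}l^\theta\}.
$$
If $\beta\ne\theta$, we sum these bounds using $\gamma<\alpha$ and~\eqref{elem}.

Let $\beta=\theta$, that is, $p_2=q_1$. We may assume $r^{1/q_1}b^{-\theta}\le1$, since otherwise $\Phi_2=d_0$. Fix $k$, let $l$ be the least number for which $(k,l)$ is dense, if there is one, and put $y=\sum_{l'\ge l}x^{k,l'}$. Then
$$
|y|^{q_1}\le k^{-q_1/p_1}\sum_{j\ge l}c_j^{q_1}\mathbf 1_{S_j},
$$
where $S_j$ is a set of at most $k$ points in the column of rank $j$. The vector $(lc_j^{q_1})_{j\ge l}$ has coordinates in $[0,1]$ with sum at most $l$. So it is a convex combination of $0$--$1$ vectors with at most $l$ ones. It follows that $\mathcal N(|y|^{q_1})\lesssim k^{-q_1/p_1}l^{-1}b^{1/\rho}\tilde\mu$, whence
$$
\dist(y,Q)\lesssim k^\alpha(s/k)^\gamma r^{1/q_1}b^{-\theta}.
$$
The sum over $k$ is again $O(\Phi_2)$.

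\smallskip
\emph{Step 2. If $q_2\le2$, the sum of the sparse pieces is within $O(\Phi_1)$ of $Q$.}
Fix $l$. Let $y$ be the sum of the sparse pieces $x^{k,l}$, and let $k_1$ be the largest $k$ among them. Consider a nonempty subset of the support of $y$, with $m$ points. Since $m\le2k_1l$, we have $\tilde\mu^\rho\lesssim\mu\le\tilde\mu$. Hence $\tilde\mu\lesssim1$ and $\tilde\mu^{2\rho}\lesssim\mu$. By~\eqref{const}, this subset has a splitting with $\|\omega\|_1+\|\omega\|_{2\rho}^{2\rho}\lesssim rm$.

For nonnegative numbers $w_\nu$, $\nu\in\mathbb Z$, we have
\begin{equation}\label{marc}
\Bigl(\sum_\nu2^\nu w_\nu\Bigr)^\rho\lesssim\sum_\nu2^{\nu\rho}(w_\nu+w_\nu^{2\rho}).
\end{equation}
Indeed, if the right side equals $W^\rho$, then $w_\nu\le\min\{(W2^{-\nu})^\rho,(W2^{-\nu})^{1/2}\}$, and so $\sum2^\nu w_\nu\lesssim W$.

Let $z$ be supported in the support of $y$, and put $S_\nu=\{a\colon2^{\nu-1}<|z_a|^{q_1}\le2^\nu\}$. Apply~\eqref{marc}, in each column, to the loads of the sets $S_\nu$. We get
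$$
\mathcal N(|z|^{q_1})^\rho\lesssim r\sum_\nu2^{\nu\rho}|S_\nu|\lesssim r\|z\|_{q_2}^{q_2},
\qquad\text{so}\qquad\dist(z,Q)\lesssim r^{1/q_2}\|z\|_{q_2}.
$$

Define $k_0\ge1$ by $k_0^\theta=r^{1/q_2}$. We may assume $k_0<s$, since otherwise $\Phi_1=d_0$. If $\alpha\ge\theta$, take $z=y$. Then $\|z\|_{q_2}\le l^{-\beta}s^{\alpha-\theta}$ and $\Phi_1=r^{1/q_2}s^{\alpha-\theta}$. If $\alpha<\theta$, let $z$ be obtained from $y$ by deleting the $\lfloor k_0\rfloor$ largest entries of each column. Then
$$
\|y-z\|_{q_1,q_2}\le l^{-\beta}k_0^\alpha,\qquad\|z\|_{q_2}\le l^{-\beta}k_0^{\alpha-\theta},\qquad\Phi_1=k_0^\alpha.
$$
In both cases $\dist(y,Q)\lesssim l^{-\beta}\Phi_1$. Summing over $l$, we complete the step and the proof of Theorem~\ref{th1}.

\smallskip
\emph{Step 3. The sparse pieces for $q_2>2$.}
Here we use a separate subspace for each sparse pair. For such a pair and $m=kl$ we have $\mu\le\tilde\mu<1$. Given $t\ge1$, apply Lemma~\ref{l5} with
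$$
R=\lceil\max\{C_0,6tr\}\rceil,\qquad d=C_0\lceil\mu^{-1/2}\rceil,\qquad\varrho=q_2.
$$
Then $\lambda\asymp t$. Also $\xi=1$, because $(sl/m)^\gamma m/b\le\tilde\mu<1$. The load has $\ell_{q_2}$ norm $O(tb^{1/q_2}\mu^{1/2})$. By Lemma~\ref{l4}(a) and~\eqref{triv}, there is a subspace of dimension at most $n/(2t)$, independent of $x$, whose distance from $x^{k,l}$ is $O(tG(k,l))$, where
$$
G(k,l):=k^\alpha l^{-\beta}\min\{1,\ r^{1/2}b^{-\theta_2}k^{-\theta_1}l^{\theta_2}\}.
$$
Put $\Sigma=\sum_{k,l}G(k,l)^{1/2}$, and take $t=\Sigma/G(k,l)^{1/2}$ for the pair $(k,l)$. The dimensions of these subspaces add up to at most $n/2$, and the errors add up to $O(\Sigma^2)$. Together with Step 1, this gives
$$
d_n\lesssim\Sigma^2+\Phi_2.
$$

By~\eqref{elem},
$$
G(k,l)\le g(k):=k^\alpha\min\{1,r^{1/2}b^{-\theta_2}k^{-\theta_1}\}^\tau\le\Phi_1,
$$
so $\Sigma^2\lesssim\Phi_1\log^4(2N)$ in all cases. If $p_2\ne2$, then $\beta\ne\theta_2$ and $\sum_lG(k,l)^{1/2}\lesssim g(k)^{1/2}$. The function $g$ is the minimum of two power functions, with exponents $\alpha>0$ and $\alpha-\tau\theta_1$. If the second exponent is also nonzero, then $\sum_kg(k)^{1/2}\lesssim\Phi_1^{1/2}$. Thus $\Sigma^2\lesssim\Phi_1$ for non-critical exponents.

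\smallskip
\emph{Step 4. The case $\alpha\le0$, $q_2>2$.}
Regard $x$ as a $1\times b$ matrix with entries in $X=\ell_{q_1}^s$. Since $p_1\le q_1$, these entries have norms at most $c_j$. Let $x^l$ keep the columns with ranks in $[l,2l)$, and put $\mu=lr/b$.

If $\mu\le1$, apply Lemma~\ref{l5} to the array $[1]\times[b]$, with $m=l$ and with $R,d,\varrho$ as in Step 3. Again $\lambda\asymp t$ and $\xi=1$. The space $Q\otimes X$ has dimension at most $3sb/R\le n/(2t)$. By Lemma~\ref{l4}(a) and the bound $\|x^l\|_{q_1,q_2}\le l^{-\beta}$, its distance from $x^l$ is $O(tG(1,l))$. If $\mu>1$, then $\|x^l\|_{q_1,q_2}\le l^{-\beta}=G(1,l)$, and no subspace is needed.

Distributing the dimension as in Step 3, we get $d_n\lesssim\bigl(\sum_lG(1,l)^{1/2}\bigr)^2$. By~\eqref{elem}, this is $O(\Phi_1)$ if $p_2\ne2$, and $O(\Phi_1\log^2(2b))$ if $p_2=2$. Theorem~\ref{th3} is proved.

\end{document}
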